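\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dv}{div}

\title{On the topology of Lipschitz normally embedded surface singularities}
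\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularity, Lipschitz normal embedding, resolution graph, canonical cycle, hypersurface singularities, elliptic sequence, geometric genus}
\subjclass[2020]{Primary. 32S25, 32S05, 32S50; Secondary. 14B05, 14J17}

\begin{abstract}
We prove that the link of an isolated hypersurface singularity in $\C^3$ decides whether the germ is Lipschitz normally embedded. The criterion is an explicit relation between the minimal cycle and the canonical cycle of the resolution graph. We also determine all Lipschitz normally embedded elliptic singularities, in any embedding dimension, in terms of the elliptic sequence and the geometric genus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A complex analytic germ $(X,o)\subset(\C^n,0)$ has an outer metric, the restriction of the euclidean distance, and an inner metric, given by the lengths of paths in $X$. It is called \emph{Lipschitz normally embedded} (LNE) if the ratio of the two is bounded near $o$ \cite{BM}. A curve is LNE exactly when its branches are smooth with distinct tangents. The problem of characterizing the LNE isolated surface singularities is formulated by Misev and Pichon in \cite{MP}. Its topological side, the description of their resolution graphs, is among the open questions of Fantini and Pichon \cite{FP}.

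Neumann, Pedersen and Pichon found a general criterion, which uses analytic data: the liftings of certain test curves by generic projections \cite{NPP1}. It led to explicit answers for two families. A rational singularity is LNE if and only if its minimal cycle $Z_{min}$ is reduced \cite{NPP2}. A superisolated singularity $\{f_d+f_{d+1}=0\}$ is LNE if and only if the projective curve $\{f_d=0\}$ has only ordinary singularities \cite{MP}.

For other germs several necessary conditions are known. The tangent cone must be generically reduced and LNE, but this is not sufficient, even in $\C^3$ \cite{FS}. Belotto da Silva, Fantini and Pichon proved that the graph must satisfy condition (K) of \ref{ss:res} below. They also showed that once a germ is known to be LNE, its graph determines its inner rates and its generic polar curve \cite{BFP}. However, the LNE property itself is not topological, by an example of Stevens, see \cite{FP}.

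In this note we solve the problem for all isolated hypersurface singularities in $\C^3$ and for all elliptic singularities. There is no restriction on the link. We prove the following.

\vspace{1mm}

(1) An isolated hypersurface singularity in $\C^3$ is LNE if and only if its graph satisfies (K) and a second condition (H), which prescribes the canonical cycle in terms of $Z_{min}$.

\vspace{1mm}

(2) If two such germs have the same oriented link and one of them is LNE, then so is the other. They have the same multiplicity, Milnor number and geometric genus.

\vspace{1mm}

(3) An elliptic singularity is LNE if and only if it satisfies (K), an integer $\nu$ read from the last term of its elliptic sequence is at least three, and $p_g$ equals the length of this sequence.

\vspace{1mm}

(4) An elliptic graph supports an LNE analytic structure if and only if it satisfies (K) and $\nu\geq3$.

\vspace{2mm}

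Thus (1) extends the theorem of \cite{MP} from superisolated germs to arbitrary hypersurfaces, while (3) and (4) extend the theorem of \cite{NPP2} from arithmetic genus zero to arithmetic genus one. We do not treat the question of \cite{FP} for the remaining graphs.

\subsection{}
The paper is organized as follows. Section \ref{s:prel} fixes the notations and recalls the necessary conditions mentioned above. In section \ref{s:smooth} we regard $X$ as a smoothing of its generic hyperplane section, and we follow the metric behaviour of the fibres through a base change and a sequence of point blow-ups. Statements (1) and (2) are proved in section \ref{s:hyp}, statements (3) and (4) in section \ref{s:ell}.

\section{Preliminaries and notations}\label{s:prel}

\subsection{Cycles on a resolution}\label{ss:res}
Let $(X,o)$ be a non-smooth normal surface germ with maximal ideal $\m$. Let $\tX\to X$ be a resolution with exceptional curve $E=\cup_vE_v$. It is \emph{good} if $E$ has simple normal crossings. A cycle $l$ is anti-nef if $(l,E_v)\leq0$ for all $v$. We write
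$$Z=Z_{min}=\sum_vz_vE_v,\qquad Z_K=\sum_vk_vE_v,\qquad e=-Z^2,$$
where $Z$ is the smallest non-zero anti-nef cycle and $Z_K$ is numerically equivalent to $-K_{\tX}$. We set $\chi(l)=-(l,l-Z_K)/2$. The exceptional part of the divisor of a generic element of $\m$ is denoted by $Z_{max}$. Two conditions will appear throughout:

\vspace{1mm}

(K) \ $z_v=1$ whenever $(Z,E_v)<0$;

\vspace{1mm}

(G) \ $\m\cO_{\tX}=\cO_{\tX}(-Z)$.

\vspace{1mm}

\noindent The first is topological, the second is analytic. Neither depends on the resolution, since $Z$ is compatible with pull-back. On a resolution where $\m\cO_{\tX}$ is invertible one has $\mult(X,o)=-Z_{max}^2$ \cite{Wa}. Moreover, $Z_{max}\geq Z$ gives $Z_{max}^2-Z^2\leq(Z_{max}-Z)^2$. Hence
\begin{equation}\label{eq:mult}
\mult(X,o)\geq e,\ \ \mbox{with equality if and only if (G) holds.}
\end{equation}

Assume (K) and (G), and let $t$ be a generic linear form. By Bertini's theorem
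\begin{equation}\label{eq:divt}
\dv(t)=Z+A_1+\cdots+A_e,
\end{equation}
where the $A_b$ are disjoint discs, transversal to $E$ at smooth points. Exactly $-(Z,E_v)$ of them meet $E_v$.

\subsection{The metric graph}\label{ss:graph}
Assume (K), and let $\tX$ be good. Let $\Gamma$ be its dual graph with $-(Z,E_v)$ arrows attached to each vertex $v$. We regard arrows as edges, and arrowheads as vertices with $z=1$. An edge $[v,w]$ gets length $1/\lcm(z_v,z_w)$. Let
$$d:\Gamma\to{\mathbb R}_{\geq0}$$
be the distance from the set of arrowheads. This metric is taken from \cite{BFP}, where it is proved that for LNE germs $d$ gives the inner rates. (We will not use this fact. For inner rates see also \cite{NN26}.)

For $q\geq0$ let ${\mathcal U}_q$ be the set of connected components of the open set $\{d>q\}\subset\Gamma$. An \emph{end} of $U\in{\mathcal U}_q$ is a germ of a segment along which $U$ approaches $\{d=q\}$. The number of ends is denoted by $r(U)$. For example, ${\mathcal U}_0$ has a single element, with $e$ ends.

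\subsection{LNE germs}
It is convenient to replace lengths by diameters.

\begin{lemma}\label{lem:diam}
An analytic germ $(V,o)$ is LNE if and only if there is a constant $c$ such that any two points $p_1,p_2$ near $o$ lie in a connected subset of $V$ of diameter at most $c|p_1-p_2|$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Conversely, a compact subanalytic representative is the union of finitely many closed LNE sets $V_1,\ldots,V_k$ (the pancake decomposition, see \cite{KO} or \cite[\S1.3]{FP}). A connected set containing $p_1$ and $p_2$ contains a chain of at most $k+1$ points from $p_1$ to $p_2$, in which any two consecutive points lie in some $V_i$. Hence the inner distance is bounded by a constant times the diameter.
\end{proof}

A reduced curve germ is \emph{ordinary} if its branches are smooth with pairwise distinct tangents. These are exactly the LNE curve germs \cite[\S1.2]{FP}. If the associated graded ring $\gr\cO$ of a curve germ is reduced, then the germ is ordinary. For plane curves the converse holds too.

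\begin{theorem}\label{th:known}\ \cite{FS}, \cite[Theorem 1.1]{BFP} \
If the normal surface singularity $(X,o)$ is LNE, then its generic hyperplane section is ordinary, and {\rm (K)} and {\rm (G)} hold.
\end{theorem}

The first assertion is a reformulation of the generic reducedness of the tangent cone: the generic section has as many tangent lines as its multiplicity.

\section{Smoothings of curve singularities. Clusters.}\label{s:smooth}

\subsection{Fibrewise normal embedding}
A \emph{smoothing} $(Y,s)$ consists of a normal surface germ $(Y,o)$, possibly smooth, and a function $s\in\m_Y$ such that $Y_0=\{s=0\}$ is a reduced curve. We write $Y_\tau=\{s=\tau\}$. We embed $Y$ in $\C^n\times\C$ with coordinates $(x,s)$. Recall that the Milnor fibre is connected, and its first Betti number is $2\delta-r+1$, where $\delta$ is the delta invariant and $r$ is the number of branches of $Y_0$ \cite{BG}.

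\begin{definition}
A smoothing is \emph{fibrewise normally embedded} (FNE) if there is a constant $c$ such that any two points $p_1,p_2\in Y_\tau$ near $o$, with $\tau\neq0$, lie in a connected subset of $Y_\tau$ of diameter at most $c|p_1-p_2|$.
\end{definition}

This does not depend on the embedding. It is a complex analogue of the uniform condition on links studied by Mendes and Sampaio \cite{MS}. The base change $\{(x,s):(x,s^N)\in Y\}$ is Cohen--Macaulay with an isolated singularity, so it is again a smoothing. It has the same fibres as $Y$. Therefore \emph{the FNE property is invariant under base change}.

\begin{lemma}\label{lem:ord}
If $(Y,s)$ is FNE, then $Y_0$ is ordinary.
\end{lemma}
\begin{proof}
The map $s$ is open, so any $p_1,p_2\in Y_0$ are limits of pairs of points lying in fibres $Y_\tau$, $\tau\to0$. Take the closures of the corresponding connected sets. A Hausdorff limit of them is a connected subset of $Y_0$ of diameter at most $c|p_1-p_2|$ containing $p_1$ and $p_2$. Now use Lemma \ref{lem:diam}.
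\end{proof}

\subsection{Blowing up}
Set $G=\gr\cO_Y$. We call $(Y,s)$ \emph{conical} if the initial form $s^*$ is a non-zero divisor of degree one in $G$, and $G/s^*G$ is reduced.

\begin{lemma}\label{lem:conical}
Let $\tY\to Y$ be a resolution with non-empty exceptional curve, and let $W$ be the exceptional part of $\dv(s)$. Assume that $W=Z_{max}$ and that $\gr\cO_{Y_0}$ is reduced. Then $(Y,s)$ is conical and $\m_Y\cO_{\tY}=\cO_{\tY}(-W)$.
\end{lemma}
\begin{proof}
Set $I_k=H^0(\cO_{\tY}(-kW))\supset\m_Y^k$. We show by induction that $I_k=\m_Y^k$. As $\gr\cO_{Y_0}$ is reduced, an element of $\m_{Y_0}^j\setminus\m_{Y_0}^{j+1}$ has order exactly $j$ on some branch. Any $g\in I_k$ has order at least $k$ on all branches, hence $g=g_1+sg_2$ with $g_1\in\m_Y^k$. Then $g_2\in I_{k-1}=\m_Y^{k-1}$, so $g\in\m_Y^k$.

Consequently $sg\in\m_Y^{k+1}$ implies $g\in\m_Y^k$. Thus $s^*$ is a non-zero divisor of degree one, and $G/s^*G=\gr\cO_{Y_0}$. Finally, $s$ generates $\cO_{\tY}(-W)$ away from the strict transform of $Y_0$. Along the strict transform it is generated by any function which has order one on every branch.
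\end{proof}

Let $Y'$ be the blow-up of $Y$ at $o$ and $\overline\Lambda={\rm Proj}\,G$ its exceptional divisor. Let $\Lambda$ be the part of $\overline\Lambda$ in the chart $x=sx'$. In this chart $\Lambda=\{s=0\}$.

\begin{proposition}\label{prop:blowup}
Assume that $(Y,s)$ is conical. Then $Y'$ is normal, and its germ at any point of $\Lambda$, together with $s$, is a smoothing. Moreover, $(Y,s)$ is FNE if and only if all these smoothings are FNE.
\end{proposition}
\begin{proof}
The coordinate ring $G/(s^*-1)$ of $\Lambda$ is filtered by degree, and its graded ring $G/s^*G$ is reduced. Hence $\deg(g^2)=2\deg(g)$ for all $g\neq0$, and there are no non-trivial nilpotents or idempotents. So $\Lambda$ is reduced and connected.

The scheme $\overline\Lambda\cap\{s^*=0\}$ consists of finitely many reduced points $\infty_b$. We can assume that the linear form $x_1$ vanishes at none of them. Then $u_1=x_1$ and $u_2=s/x_1$ generate the maximal ideal of $Y'$ at $\infty_b$, so they are local coordinates. Along the reduced Cartier divisor $\Lambda$ the surface $Y'$ is Cohen--Macaulay with isolated singularities. This proves the first assertion.

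On the fibre $Y_\tau$, distances measured in $x$ are $|\tau|$ times those measured in $x'$. Hence if $(Y,s)$ is FNE, then so are the germs along $\Lambda$.

For the converse fix bidiscs $V_b=\{|u_1|,|u_2|\leq\epsilon\}$ around the points $\infty_b$. On $V_b$ we have $s=u_1u_2$ and $x=u_1g(u_1,u_2)$ with $g$ holomorphic. So $Y_\tau\cap V_b$ is parametrized by the round annulus $|\tau|/\epsilon\leq|u_1|\leq\epsilon$. Along it
$$dx/du_1=g+u_1g_{u_1}-u_2g_{u_2}$$
is bounded independently of $\tau$. Since $u_1$ is one of the coordinates of $\C^n$, we obtain:

\vspace{1mm}

($\dagger$) \ any two points $p_1,p_2$ of $Y_\tau\cap V_b$ are joined in it by a path of length $O(|p_1-p_2|)$, and any point $p$ is joined to the circle $|u_2|=\epsilon$ by a path of length $O(|p|)$.

\vspace{1mm}

Assume now that the germs along $\Lambda$ are FNE. Take a sequence of pairs $p_1,p_2\in Y_\tau$, $\tau\neq0$, tending to $o$. It is enough to join them in $Y_\tau$, along a subsequence, by connected sets of diameter $O(|p_1-p_2|)$. We can assume that their lifts converge to $p_1',p_2'\in\overline\Lambda$. If $p_1'=p_2'\in\Lambda$, we use the hypothesis. If $p_1'=p_2'=\infty_b$, we use ($\dagger$).

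Suppose that $p_1'\neq p_2'$. Then the lines $\C p_1$ and $\C p_2$ have different limits, hence $|p_1|$, $|p_2|$ and $|\tau|$ are all $O(|p_1-p_2|)$. Moving the points by ($\dagger$) and passing to a subsequence, we can assume that both limits are in $\Lambda$. Since $\Lambda$ is connected, they are joined by a finite chain of Milnor balls centered on $\Lambda$, such that consecutive balls have a common point on $\Lambda$. For small $\tau$ the fibre meets each ball in a connected set, and it meets the intersections of consecutive balls. So the two points lie in a connected subset of $Y_\tau$ which is uniformly bounded in the coordinates $x'$. Its diameter in $Y$ is $O(|\tau|)$.
\end{proof}

\begin{proposition}\label{prop:LNEFNE}
Let $t$ be a generic linear form on $(X,o)$, and $X_0=\{t=0\}$.

(a) If $(X,t)$ is FNE, then $(X,o)$ is LNE.

(b) If $(X,o)$ is LNE and $\gr\cO_{X_0}$ is reduced, then $(X,t)$ is FNE.
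\end{proposition}
\begin{proof}
A generic hyperplane is not a limit of tangent hyperplanes at $o$. Hence the norm of $dt|_{T_pX}$ is at least some $c_0>0$ for all $p\neq o$ near $o$. If $|\tau-t(p)|\leq c_0|p|/2$, then the segment from $t(p)$ to $\tau$ lifts, orthogonally to the fibres, to a path starting at $p$ of length at most $|\tau-t(p)|/c_0$. Its endpoint $\psi_\tau(p)\in X_\tau$ depends continuously on $p$.

(a) Fix a small $\epsilon>0$ and take $p_1\neq p_2$ with $|p_1|\geq|p_2|$. If $|p_1-p_2|\geq\epsilon|p_1|$, use the connected set $\{p\in X:|p|\leq|p_1|\}$. Otherwise choose $\tau\neq0$ with $|\tau-t(p_1)|\leq|p_1-p_2|$. The paths from $p_i$ to $\psi_\tau(p_i)$ have length $O(|p_1-p_2|)$, and their endpoints are joined using the FNE property. In both cases Lemma \ref{lem:diam} applies.

(b) By Lemma \ref{lem:conical} the smoothing is conical, so it is enough to check the FNE property at a point $o'\in\Lambda$. If the lifts of $p_1,p_2\in X_\tau$ are close to $o'$, then $|p_1-p_2|$ is small compared with $|\tau|$, hence with $|p_1|$. Let $\Sigma\subset X$ be a connected set of diameter $O(|p_1-p_2|)$ containing both points. Then $\psi_\tau$ is defined on $\Sigma$, it fixes $p_1$ and $p_2$, and it moves points by $O(|p_1-p_2|)$. After rescaling by $|\tau|$, the set $\psi_\tau(\Sigma)$ is the required one.
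\end{proof}

\subsection{The semistable model}\label{ss:ss}
Assume (K) and (G), let $\tX$ be good, and take $t$ as in (\ref{eq:divt}). Let $N$ be twice a common multiple of the $z_v$, and let $(Y,s)$ be the base change $t=s^N$ of $(X,t)$.

We use the standard semistable reduction, cf. \cite[III.10]{BHPV}. Normalize the base change of $\tX$. Its central fibre is reduced. Above a double point $t=u_1^{z_v}u_2^{z_w}$ of $\dv(t)$ it has $\gcd(z_v,z_w)$ points, each of the form
\begin{equation}\label{eq:node}
\xi_1\xi_2=s^{N/\lambda},\qquad u_1=\xi_1^{\lambda/z_v},\quad u_2=\xi_2^{\lambda/z_w},\qquad\lambda=\lcm(z_v,z_w),
\end{equation}
up to roots of unity. It is smooth elsewhere. Resolving these points minimally we get a resolution $\tY\to Y$, on which $\dv(s)$ is reduced with normal crossings. Let $\wt E$ be its exceptional curve and $\wt\Gamma$ the dual graph of $\dv(s)$, whose arrowheads are the discs $A_b$.

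The group $\mu_N$ of roots of unity acts on $\tY$. The quotient map $\pi:\wt\Gamma\to\Gamma$ sends edges to segments of length $1/N$. Since paths lift along $\pi$, the function $\wt d=N\cdot d\circ\pi$ is the combinatorial distance from the arrowheads of $\wt\Gamma$. Each edge of $\Gamma$ is divided into an even number of segments. Hence the values of $\wt d$ at adjacent vertices differ by exactly one.

\begin{definition}
A \emph{cluster of level $j\geq1$} is a connected component $D$ of the union of the curves with $\wt d\geq j$. Its \emph{children} are the clusters of level $j+1$ contained in it. The number of edges of $\wt\Gamma$ leaving $D$ is denoted by $r(D)$.
\end{definition}

The only cluster of level one is $\wt E$. Contracting a cluster $D$ to a normal point we get a smoothing $(Y_D,s)$. The branches of its special fibre $Y_{D,0}$ correspond to the edges leaving $D$.

Let $j-1\leq Nq<j$. The components of $\{\wt d>Nq\}$ correspond to the clusters of level $j$, and their ends to the edges leaving these clusters. Therefore ${\mathcal U}_q$ is the set of $\mu_N$--orbits of such clusters. If $D$ lies above $U\in{\mathcal U}_q$, then
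\begin{equation}\label{eq:orbits}
r(U)=\mbox{the number of orbits of the stabilizer of $D$ on the edges leaving $D$.}
\end{equation}

\begin{proposition}\label{prop:children}
Assume that $\gr\cO_{Y_{D,0}}$ is reduced. Then $(Y_D,s)$ is conical. Its blow-up is obtained from a neighbourhood of $D$ in $\tY$ by contracting the children of $D$, whose images lie in $\Lambda$. Moreover, $(Y_D,s)$ is FNE if and only if $(Y_{D'},s)$ is FNE for every child $D'$.
\end{proposition}
\begin{proof}
The part of $\dv(s)$ supported on $D$ is reduced, so it is the cycle $Z_{max}$ of $Y_D$. By Lemma \ref{lem:conical} the smoothing is conical and its maximal ideal generates $\cO(-D)$. The induced map to the normal surface $Y_D'$ contracts exactly the curves orthogonal to $D$. These are the curves which meet no component of $\dv(s)$ outside $D$, that is, the components of the children. On them $s$ generates $\cO(-D)$, so they are mapped to $\Lambda$.

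Every double point of $D$ lies on a child. Hence at all other points of $\Lambda$ the surface is smooth and $s$ is a coordinate. Such a germ is FNE, and Proposition \ref{prop:blowup} applies.
\end{proof}

\section{Hypersurface singularities}\label{s:hyp}

\subsection{The criterion}
Consider a good resolution satisfying (K), with its metric graph $\Gamma$. Let $\kappa:\Gamma\to{\mathbb R}$ be the function which is affine on each edge, vanishes at the arrowheads, and at the other vertices equals
$$\kappa(v)=1+\frac{k_v-1}{z_v}.$$
The second topological condition is the following.

\vspace{2mm}

(H) \ \emph{For every $q\geq0$ and $U\in{\mathcal U}_q$, the slope of $\kappa$ along each end of $U$, in the direction pointing into $U$, is $r(U)-2$.}

\vspace{2mm}

\noindent As $d$ is piecewise affine, this amounts to finitely many equalities.

\begin{theorem}\label{th:hyp}
Let $(X,o)\subset(\C^3,0)$ be an isolated hypersurface singularity, and fix any good resolution. Then $(X,o)$ is LNE if and only if its graph satisfies {\rm (K)} and {\rm (H)}.
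\end{theorem}

The proof is given in \ref{ss:proofhyp}, after two lemmas. The first one will force (G).

\begin{lemma}\label{lem:kv}
If $(X,o)$ is a hypersurface and $(Z,E_v)<0$, then $k_v\geq\mult(X,o)-2$.
\end{lemma}
\begin{proof}
Let $\omega$ generate the dualizing sheaf of $X$, so that $\dv(\omega)=-Z_K$ on $\tX$. Let $X'$ be the blow-up of $X$ at $o$, with exceptional Cartier divisor $\overline\Lambda$. By adjunction, the divisor of $\omega$ as a section of the dualizing sheaf of $X'$ is $-(\mult(X,o)-2)\overline\Lambda$. Let $X''$ be the minimal resolution of the normalization of $X'$. Then $K_{X''}$ is the pull-back of $K_{X'}$ minus an effective divisor, since the conductor is effective and the resolution is minimal. So $\omega$ has pole order at least $\mult(X,o)-2$ along every exceptional curve of $X''\to X$.

Since $(Z,E_v)\neq0$, the curve $E_v$ appears on the minimal resolution of $X$. Hence it appears on $X''$.
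\end{proof}

\subsection{Planar clusters}
Assume (K) and (G), and use the notations of \ref{ss:ss}. Write the equation of $X$ as $f(x,t)=0$ with $x=(x_1,x_2)$. Consider the relative form $\eta=dx_1/f_{x_2}$. The divisor of $\eta\wedge dt$ on $\tX$ is $-Z_K$. Hence near a double point $t=u_1^{z_v}u_2^{z_w}$ we have, on the fibres,
$$\eta=\mbox{unit}\cdot u_1^{-z_v\kappa(v)}u_2^{-z_w\kappa(w)}\,du_1/u_1.$$
This includes the case when $w$ is an arrowhead. By (\ref{eq:node}), along a chain of $\wt\Gamma$ above $[v,w]$ the order of $u_1$ decreases linearly from $N/z_v$ to $0$, while the order of $u_2$ increases linearly from $0$ to $N/z_w$. Set $\wt\kappa=N\cdot\kappa\circ\pi$. It follows that near any double point $s=u_1u_2$ of $\tY$, where $\{u_i=0\}$ corresponds to the vertex $w_i$ of $\wt\Gamma$,
\begin{equation}\label{eq:eta}
\eta=\mbox{unit}\cdot u_1^{-\wt\kappa(w_1)}u_2^{-\wt\kappa(w_2)}\,du_1/u_1.
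\end{equation}
If the edge $b=[w_1,w_2]$ leaves a cluster $D$ and $w_1$ belongs to $D$, we set $\sigma_b=\wt\kappa(w_1)-\wt\kappa(w_2)$. This is the inward slope of $\kappa$ along the corresponding end in $\Gamma$.

A cluster $D$ of level $j$ is called \emph{planar} if there is $c(s)\in\C[s]^2$ such that the substitution
$$x=c(s)+s^{j-1}y,\qquad y=(y_1,y_2),$$
identifies $Y_D$ with the germ at the origin of the strict transform $\{f_D(y,s)=0\}$ of $Y$. Here $f_D$ is $f(c(s)+s^{j-1}y,s^N)$ divided by the largest possible power of $s$. The cluster $\wt E$ is planar.

\begin{lemma}\label{lem:planar}
Let $D$ be a planar cluster.

(a) $\sigma_b\geq r(D)-2$ for every edge $b$ leaving $D$. Equality holds for all $b$ if and only if $Y_{D,0}$ is ordinary.

(b) If $Y_{D,0}$ is ordinary, then the children of $D$ are planar, and the stabilizer of $D$ in $\mu_N$ fixes every edge leaving $D$.
\end{lemma}
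\begin{proof}
(a) The form $dy_1/(f_D)_{y_2}$ equals $s^a\eta$ for some integer $a$. It restricts to a generator of the dualizing sheaf of the reduced plane curve $Y_{D,0}$. Let $\gamma_b$ be the branches of this curve. On the normalization of $\gamma_b$ the generator has a pole whose order is the conductor exponent
$$2\delta(\gamma_b)+\sum_{b'\neq b}(\gamma_b,\gamma_{b'}).$$
This is at least $r(D)-1$, with equality for all $b$ exactly when the curve is ordinary. On the other hand, in (\ref{eq:eta}) the normalization of $\gamma_b$ is $\{u_2=0\}$. The restriction of $s^a\eta$ to it is finite and non-zero, so $a=\wt\kappa(w_2)$. Thus the order of the pole is $\sigma_b+1$.

(b) By Proposition \ref{prop:children}, for any child $D'$ the germ $Y_{D'}$ is a germ of the blow-up of $Y_D$ in the chart $y=sy'$. Hence $D'$ is planar.

Let $\zeta\in\mu_N$ stabilize $D$. It acts on $Y_D$, fixing $x$ and multiplying $s$ by $\zeta$. So the components of $\zeta^*y-\zeta^{1-j}y$ are Laurent polynomials in $s$. They belong to the maximal ideal of $Y_D$, hence they are polynomials divisible by $s$. Therefore $\zeta$ acts on $Y_{D,0}\subset\C^2$ as a homothety. It preserves each tangent line, hence each branch.
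\end{proof}

\subsection{Proof of Theorem \ref{th:hyp}}\label{ss:proofhyp}
Assume that $(X,o)$ is LNE. By Theorem \ref{th:known} we have (K) and (G), and $X_0$ is an ordinary plane curve. By Proposition \ref{prop:LNEFNE}(b) the smoothing $(X,t)$ is FNE, hence so is $(Y,s)$.

If a cluster $D$ is planar and $(Y_D,s)$ is FNE, then $Y_{D,0}$ is ordinary by Lemma \ref{lem:ord}. Its children are then planar by Lemma \ref{lem:planar}(b), and FNE by Proposition \ref{prop:children}. So all clusters are planar with ordinary special fibre. For $D$ above $U$, Lemma \ref{lem:planar} and (\ref{eq:orbits}) give $\sigma_b=r(D)-2=r(U)-2$. This is (H).

Conversely, assume (K) and (H). Take a vertex $v$ which carries an arrow. The arrow has length one and $\kappa(v)=k_v$. Hence (H) for $q=0$ says that $k_v=e-2$. Lemma \ref{lem:kv} gives $\mult(X,o)\leq e$, so (G) holds by (\ref{eq:mult}), and the semistable model is available.

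Let $D$ be a planar cluster above $U$. For each edge $b$ leaving $D$ we have
$$r(U)-2=\sigma_b\geq r(D)-2\geq r(U)-2,$$
by (H), Lemma \ref{lem:planar}(a) and (\ref{eq:orbits}), respectively. Hence $Y_{D,0}$ is ordinary and the children of $D$ are planar. By induction on the level, every $Y_{D,0}$ is an ordinary plane curve. Then Proposition \ref{prop:children}, applied by descending induction on the level, shows that every $(Y_D,s)$ is FNE. In particular $(Y,s)$ and $(X,t)$ are FNE. By Proposition \ref{prop:LNEFNE}(a) the germ $(X,o)$ is LNE. \qed

\subsection{Topological invariance}
Suppose that $(X,o)$ is an LNE hypersurface and $U\in{\mathcal U}_q$. Let $n(U)$ be the number of clusters above $U$. By Lemma \ref{lem:planar}(b), each of them has exactly one edge above a given end of $U$. Hence $n(U)=\gcd(z_v,z_w)$ for any edge $[v,w]$ which carries an end of $U$.

\begin{corollary}\label{cor:top}
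Suppose that an isolated hypersurface singularity $(X,o)\subset(\C^3,0)$ has the same oriented link as an LNE one. Then $(X,o)$ is LNE, its multiplicity is $e$, and its Milnor number is
$$\mu(X,o)=\int_0^\infty\ \sum_{U\in{\mathcal U}_q}n(U)\,r(U)\,(r(U)-1)^2\ dq\ -\ (e-1)^2.$$
Its geometric genus is determined by the link as well.
\end{corollary}
\begin{proof}
The oriented link determines the minimal good resolution graph \cite{Ne}. So $(X,o)$ is LNE by Theorem \ref{th:hyp}, and its multiplicity is $e$ by (G).

For a cluster $D$ let $i(D)$ be the intersection multiplicity at the origin of $f_D$, $(f_D)_{y_1}$ and $(f_D)_{y_2}$. Write $r=r(D)$ and assume $r\geq2$. Since $Y_D$ is conical, these functions have orders $r$, $r-1$, $r-1$, and their initial forms have no common zero on the line $\{s=0\}\subset{\mathbb P}^2$. In the chart $y=sy'$ their strict transforms are the equation of $Y_D'$ and its two partial derivatives in $y'$. The blow-up formula for intersection multiplicities \cite[\S12.4]{Fu} gives
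$$i(D)=r(r-1)^2+\sum_{D'\ {\rm child\ of}\ D}i(D').$$
For $r=1$ this holds too, with all terms zero. By Teissier's formula \cite{Te} and base change, $i(\wt E)=N(\mu(X,o)+\mu(X_0))$, where $\mu(X_0)=(e-1)^2$. Now sum over all clusters and divide by $N$. The last assertion follows from Laufer's formula $1+\mu=12p_g+Z_K^2+\chi_{top}(E)$ \cite{Lamu}.
\end{proof}

\begin{example}
(a) The graph of $x^3+y^3+z^5$ has a central $(-2)$--vertex and three legs $(-2,-3)$. The cycle $Z=Z_K$ has coefficients $3,2,1$ from the centre outwards, and each leg carries one arrow. At these vertices both $d$ and $\kappa$ take the values $5/3$, $3/2$, $1$. For $0\leq q<5/3$ the set $\{d>q\}$ is connected with three ends. So (H) holds and the germ is LNE. The formula gives $\mu=12\cdot5/3-4=16$.

(b) The germ $x^3+y^3+y^2z^2+z^7$ has the same tangent cone. Its minimal resolution consists of a cuspidal rational curve of self-intersection $-3$ and three $(-2)$--curves attached to it. The cycle $Z$ is reduced, so (K) holds. In the minimal good resolution the cuspidal curve has $d=\kappa=2$. An edge of length $1/6$ joins it to a vertex with $z=6$, $k=8$ and $\kappa=13/6$. Thus $\{d>2\}$ has one end, with slope $1$ instead of $-1$. The germ is not LNE.
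\end{example}

\begin{remark}
The topological invariance does not extend to complete intersections, cf. the example of Stevens in \cite{FP}. The cone over a smooth plane quartic is LNE. The canonical ring of a hyperelliptic curve of genus three defines a complete intersection with the same link. Its tangent cone is not generically reduced, so it is not LNE.
\end{remark}

\section{Elliptic singularities}\label{s:ell}

\subsection{The elliptic sequence and the criterion}
In this section $\tX$ is the minimal resolution and $(X,o)$ is elliptic, that is, $\chi(Z)=0$. Then $\chi(l)\geq0$ for all cycles $l>0$. Among those with $\chi(l)=0$ there is a smallest one, the minimally elliptic cycle $C$ \cite{Wa,La}.

We recall the elliptic sequence of Laufer and Yau \cite{Yau}. Set $B_0=E$ and $Z_0=Z$. If $(Z_j,C)=0$, consider the union of the curves $E_v\subset B_j$ with $(Z_j,E_v)=0$. Let $B_{j+1}$ be its connected component containing the support $|C|$, and let $Z_{j+1}$ be the minimal cycle of $B_{j+1}$. The sequence ends at the first index $\ell$ with $(Z_\ell,C)<0$. Define
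$$\nu=\begin{cases}\#\{E_v\subset|C|\,:\,(Z_\ell,E_v)<0\}&\mbox{if the link is a rational homology sphere,}\\ -(Z_\ell,C)&\mbox{otherwise.}\end{cases}$$

\begin{theorem}\label{th:ell}
An elliptic singularity is LNE if and only if it satisfies {\rm (K)}, $\nu\geq3$ and $p_g=\ell+1$.
\end{theorem}

The proof is completed in \ref{ss:proofell}.

\subsection{Blown-up Kodaira fibres}\label{ss:kod}
Let $F_0$ be a non-multiple fibre from Kodaira's list, on a smooth surface $S_0$. Let $S\to S_0$ be a sequence of blow-ups, each at a point where the total transform of $F_0$ has multiplicity one. The final total transform $F$ consists of the strict transform of $F_0$, which we call the \emph{core}, and of reduced trees of rational curves. Each tree meets the core in one point, the \emph{foot} of its components. The \emph{height} $h(A)$ of a component $A$ is its combinatorial distance from the core. The relative canonical divisor of $S\to S_0$ is $\sum h(A)A$.

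Let $B\neq|F|$ be a connected union of components which contains the core. Let $\rho(B)$ be the smallest height of a component not in $B$. The components realizing it are called \emph{nearest}, and $P(B)$ denotes the set of their feet. Any component outside $B$ meets $B$ in at most one point, and the nearest ones do meet it. If $\rho(B)=1$, they have distinct feet.

If $\rho(B)\geq2$, delete from $B$ the curves which meet a component outside $B$. Let $B^-$ be the connected component of the rest which contains the core. The nearest components for $B^-$ are the predecessors, in their trees, of the nearest components for $B$. Hence
\begin{equation}\label{eq:minus}
\rho(B^-)=\rho(B)-1,\qquad P(B^-)=P(B).
\end{equation}

Assume now (K). Choose $-(Z,E_v)$ disjoint transversal discs at general points of each $E_v$. Complete these $e$ discs by plumbing to rational $(-1)$--curves $A_b$. On the resulting surface $S$ set $F=Z+\sum_bA_b$. (Compare with the Kodaira singularities of Karras \cite{Ka}.)

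\begin{lemma}\label{lem:kod}
The divisor $F$ is of the above type, with core $C$. The link is a rational homology sphere if and only if $F_0$ is not of type $I_n$, $n\geq0$. Moreover, $Z_j=F|_{B_j}$ and $B_{j+1}=B_j^-$. With $P=P(E)$ we have
$$-(Z_\ell,E_v)=\#(P\cap E_v)\quad\mbox{for all}\ E_v\subset|C|.$$
\end{lemma}
\begin{proof}
The divisor $F$ is orthogonal to its components, and $(K_S,F)=(K_{\tX},Z)-e=0$. Contracting $(-1)$--curves as long as possible, we reach a configuration $F_0$ from Kodaira's list, since that classification is numerical \cite[V.7]{BHPV}. A blow-up at a point of multiplicity at least two would leave in $F$ a $(-1)$--curve of multiplicity at least two. But the only $(-1)$--curves in $F$ are the $A_b$. So $F$ has the required form.

The canonical class is non-negative on the components of the core, so the core is supported in $E$. It is isomorphic to $F_0$. Thus $\chi$ vanishes on it and is positive on its proper non-zero subcycles. Hence it is $C$. The statement on the link follows from Kodaira's list.

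Let $|C|\subset B\subset E$ be connected, with minimal cycle $Z_B$. The number $-(F|_B,E_v)$, for $E_v\subset B$, counts the components outside $B$ which meet $E_v$. So $F|_B$ is anti-nef on $B$, and this number is non-zero only if $z_v=1$. Therefore $l=F|_B-Z_B\geq0$ is orthogonal to $F|_B$. Then $l^2=-(Z_B,l)\geq0$, so $l=0$. In particular $(Z_B,C)=0$ if and only if $\rho(B)\geq2$. Hence $B_{j+1}=B_j^-$ and $\rho(B_\ell)=1$. The last formula follows from (\ref{eq:minus}).
\end{proof}

\subsection{The role of the geometric genus}

\begin{proposition}\label{prop:pg}
Assume {\rm (K)} and $\nu\geq2$. The following are equivalent:

(a) $p_g=\ell+1$;

(b) {\rm (G)} holds;

(c) $Z$ is the exceptional part of the divisor of some function $t$.
\end{proposition}
\begin{proof}
Set $L_k=Z_0+\cdots+Z_k$ and $L_{-1}=0$. The $Z_j$ are pairwise orthogonal and $\chi(Z_j)=0$, so $\chi(L_\ell)=0$. We check the known fact that $L_\ell$ is anti-nef (cf. \cite{NN19}). This is clear on $B_\ell$. Let $E_v$ be in $B_j$ but not in $B_{j+1}$, where $j<\ell$. Then $(Z_i,E_v)\leq0$ for $i\leq j$, and $(Z_i,E_v)=0$ for $i\geq j+2$. If $E_v$ meets $B_{j+1}$, then $(Z_{j+1},E_v)=1$ and $(Z_j,E_v)<0$. In all cases $(L_\ell,E_v)\leq0$.

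Let $\cL$ be $\cO_{\tX}(-L_\ell)$ or $\cO_{\tX}(-L_\ell-Z)$. It is nef, of degree at least $\nu\geq2$ on $C$. Since $\chi(l)=0$ implies $l\geq C$, we get
$$(\cL,l)\geq2-2\chi(l)=2p_a(l)\quad\mbox{for all}\ l>0.$$
A line bundle on a compact curve, whose degree on every subcurve is at least twice the arithmetic genus of that subcurve, is globally generated and has no $H^1$ \cite{CF,CFHR}. By the theorem on formal functions $H^1(\tX,\cL)=0$. So the sections of $\cO_Z(-L_\ell)$ lift to $\tX$, and $\cO_{\tX}(-L_\ell)$ is globally generated. Moreover, $p_g=h^1(\cO_{L_\ell})=h^0(\cO_{L_\ell})$, that is,
$$p_g=\sum_{k=0}^\ell\dim V_k,\qquad V_k=\frac{H^0(\cO_{\tX}(-L_{k-1}))}{H^0(\cO_{\tX}(-L_k))}\subset H^0(\cO_{Z_k}(-L_{k-1})).$$
The bundle $\cO_{Z_k}(-L_{k-1})$ has degree zero on every component. Laufer's computation sequence from any $E_v\subset B_k$ to $Z_k$ shows that the restriction of its sections to $E_v$ is injective. So a non-zero section vanishes nowhere, and $\dim V_k\leq1$.

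(a)$\Rightarrow$(b). The sections of $\cO_{\tX}(-L_\ell)$ generate $\cO_{\tX}(-Z)$ everywhere if $\ell=0$, and outside $B_1$ if $\ell\geq1$. In the second case a non-zero element of $V_1$ generates it along $B_1$.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). We have $Z_j\leq Z$, with equal coefficients on $|C|$. So $t^k$ is non-zero in $V_k$ for all $k\leq\ell$.
\end{proof}

\subsection{Base change}
Assume (K) and (G), and take the discs from (\ref{eq:divt}). Near $A_b$ choose coordinates with $t=u_1u_2$ and $A_b=\{u_2=0\}$. Glue to each fibre the disc $\{\epsilon<|u_1|\leq\infty\}$. This realizes $S$ as a proper genus one fibration over a disc, with central fibre $F$. It has a section $\Sigma_b=\{u_1=\infty\}$ through each $A_b$.

Construct $\tY$ as in \ref{ss:ss}, from the minimal good resolution. The same gluing completes $\tY$ to a smooth model $\wt S$ of the base change of $S$. Its central fibre $\wt F$ is reduced with normal crossings. So $\wt F$ is of the type described in \ref{ss:kod}, and the central fibre $\wt F_0$ of the relatively minimal model $\wt S_0$ is of type $I_n$. We write $\wt C$, $\wt h$, $\wt\rho$, $\wt P$ for the corresponding objects.

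The relative dualizing sheaves of $S_0$ and $\wt S_0$ are trivial. Let $\theta$ and $\wt\theta$ be generators. Their divisors on $S$ and $\wt S$ are $\sum h(A)A$ and $\sum\wt h(A)A$.

\begin{lemma}\label{lem:nu}
$\#\wt P(\wt E)=\nu$.
\end{lemma}
\begin{proof}
The pull-back of $\theta$ is a unit times $s^a\wt\theta$ for some $a$. Hence $\wt h(A_b)=Nh(A_b)-a$, and the same curves $A_b$ are nearest for $E$ and for $\wt E$. The foot of $A_b$ is the point where $\Sigma_b$ meets $F_0$, respectively $\wt F_0$.

Take $\Sigma_1$ as zero section. The smooth loci $\cN\subset F_0$ and $\wt\cN\subset\wt F_0$ are the special fibres of the N\'eron models. The N\'eron mapping property gives a homomorphism of algebraic groups $\beta:\cN\to\wt\cN$, compatible with the specialization of sections \cite{BLR}. Thus $\wt P(\wt E)=\beta(P)$.

If $F_0$ is of type $I_n$, then $\wt S_0$ is obtained from the base change of $S_0$ by resolving the points above the nodes. So $\beta$ is injective, and $\#P=\nu$ by Lemma \ref{lem:kod}.

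Otherwise $\cN={\mathbb G}_a\times\Phi$ with $\Phi$ finite. The identity component of $\wt\cN$ is ${\mathbb G}_m$ or an elliptic curve, so $\beta$ is trivial on ${\mathbb G}_a$. Multiplication by a positive integer is \'etale on both N\'eron models. Hence every element of $\Phi$ lifts to a torsion section, and a non-zero torsion section has non-zero specialization in $\wt\cN$. So $\ker\beta={\mathbb G}_a$, and $\#\beta(P)$ is the number of components of $C$ which meet $P$. By Lemma \ref{lem:kod} this is $\nu$.
\end{proof}

Next we identify the special fibres of the clusters. Curve singularities of this kind and their smoothings appear in \cite{St} and \cite{RSW}. For a cluster $D$ with $r=r(D)$, choose parameters on the normalized branches of $Y_{D,0}$, and set
$$R=\{(g_1,\ldots,g_r)\in\C\{u\}^r\,:\,g_1(0)=\cdots=g_r(0)\}.$$

\begin{lemma}\label{lem:curves}
(a) If $D\not\supset\wt C$, then $\cO_{Y_{D,0}}=R$, and its graded ring is reduced.

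(b) Let $D\supset\wt C$, and let $m$ be the number of nearest components for $D$. If $m\geq3$, then $\gr\cO_{Y_{D,0}}$ is reduced. If $m\leq2$, then $Y_{D,0}$ is not ordinary.
\end{lemma}
\begin{proof}
The Milnor fibre of $(Y_D,s)$ has $r$ boundary components and genus $p_a(D)$. This genus is $0$ in case (a) and $1$ in case (b). Comparing first Betti numbers we get $\delta=r-1+p_a(D)$. So $\cO_{Y_{D,0}}$ has codimension $p_a(D)$ in $R$. This proves (a), since $R$ is the ring of the coordinate axes of $\C^r$.

In case (b) let $h_b$ be the height of the component which carries the branch $b$. Near its intersection with $D$ write $s=u_1u_2$, where $D=\{u_1=0\}$. There
$$\wt\theta=\mbox{unit}\cdot u_1^{h_b-1}u_2^{h_b}\,du_1/u_1=\mbox{unit}\cdot s^{h_b}\,du_1/u_1^2.$$
For $g\in\m_{Y_D}$ the form $gs^{-\wt\rho(D)}\wt\theta$ is holomorphic on the Milnor fibre. So the sum of its integrals over the boundary circles $|u_1|=\epsilon$ is zero. Letting $s\to0$ we get a relation $\sum_ba_bg_b'(0)=0$, in which $a_b\neq0$ exactly for the $m$ nearest components. By the codimension count, this relation defines $\cO_{Y_{D,0}}$ in $R$.

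If $m=1$, one branch is singular. If $m=2$, two branches are tangent. If $m\geq3$, the ring is graded, and its part of degree one defines $r$ distinct points spanning ${\mathbb P}^{r-2}$. Their Hilbert function increases strictly until it reaches $r$, so it is $1,r-1,r,r,\ldots$. Hence $Y_{D,0}$ is the reduced cone over these points.
\end{proof}

\begin{proposition}\label{prop:three}
The smoothing $(X,t)$ is FNE if and only if $\nu\geq3$.
\end{proposition}
\begin{proof}
We use descending induction on the level. By Lemma \ref{lem:curves}(a) and Proposition \ref{prop:children}, $(Y_D,s)$ is FNE whenever $D\not\supset\wt C$. We claim that for $D\supset\wt C$ it is FNE if and only if $\#\wt P(D)\geq3$.

Note that $\#\wt P(D)\leq m$. If $m\leq2$, both statements are false, by Lemmas \ref{lem:curves}(b) and \ref{lem:ord}. If $m\geq3$, Proposition \ref{prop:children} applies, and there are two cases. When $\wt\rho(D)=1$, no child contains $\wt C$ and $\#\wt P(D)=m$, so both statements are true. When $\wt\rho(D)\geq2$, the only child containing $\wt C$ is $D^-$, and we conclude by (\ref{eq:minus}) and induction.

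Finally, apply the claim to $D=\wt E$, and use Lemma \ref{lem:nu}.
\end{proof}

\begin{remark}
The inequality $\#\wt P(\wt E)\geq3$ says that the minimal distance from the core to the arrowheads is attained in at least three directions. It has the same form as Speyer's well-spacedness condition for tropical curves of genus one \cite{Sp,RSW}.
\end{remark}

\subsection{Proof of Theorem \ref{th:ell}}\label{ss:proofell}
Let $(X,o)$ be LNE. By Theorem \ref{th:known} we have (K) and (G), and $X_0=Y_0$ is ordinary. By Lemma \ref{lem:curves}(b) for $D=\wt E$, the ring $\gr\cO_{X_0}$ is reduced. So $(X,t)$ is FNE by Proposition \ref{prop:LNEFNE}(b). Then $\nu\geq3$ by Proposition \ref{prop:three}, and $p_g=\ell+1$ by Proposition \ref{prop:pg}.

Conversely, the three conditions imply (G) by Proposition \ref{prop:pg}. Then $(X,t)$ is FNE by Proposition \ref{prop:three}, and $(X,o)$ is LNE by Proposition \ref{prop:LNEFNE}(a). \qed

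\begin{corollary}
(a) An elliptic graph supports an LNE analytic structure if and only if it satisfies {\rm (K)} and $\nu\geq3$.

(b) For minimally elliptic singularities, and for Gorenstein elliptic singularities with rational homology sphere link, the LNE property depends only on the link.

(c) A simple elliptic or cusp singularity is LNE if and only if $-Z^2\geq3$.
\end{corollary}
\begin{proof}
(a) The conditions are necessary by Theorem \ref{th:ell}. Given them, take an elliptic fibration with a fibre of the type $F_0$ provided by Lemma \ref{lem:kod}. Blow it up following the pattern of $F$, and contract $E$. The parameter of the base satisfies condition (c) of Proposition \ref{prop:pg}. So $p_g=\ell+1$ and the germ is LNE.

(b) In both cases $p_g=\ell+1$ holds automatically, by \cite{La} and \cite{N99} respectively.

(c) Here $Z=C$ is reduced, $\ell=0$, $p_g=1$ and $\nu=-Z^2$.
\end{proof}

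\begin{remark}
The condition on $p_g$ cannot be dropped. Every elliptic graph supports an analytic structure with $p_g=1$ \cite{La}. Hence a graph with (K), $\nu\geq3$ and $\ell\geq1$ supports both LNE and non-LNE germs. For rational homology sphere links the condition has another form. By the results of Nagy and N\'emethi \cite{NN19}, combined with \cite{N99}, one has $p_g=\ell+1$ exactly when the largest connected numerically Gorenstein subgraph contracts to a Gorenstein singularity.
\end{remark}

\begin{thebibliography}{CFHR99}

\bibitem[BHPV04]{BHPV} Barth, W., Hulek, K., Peters, C. and Van de Ven, A.: {\em Compact complex surfaces}, 2nd edition, Springer, 2004.

\bibitem[BFP22]{BFP} Belotto da Silva, A., Fantini, L. and Pichon, A.: On Lipschitz normally embedded complex surface germs, {\em Compos. Math.} {\bf 158} (2022), 623--653.

\bibitem[BM00]{BM} Birbrair, L. and Mostowski, T.: Normal embeddings of semialgebraic sets, {\em Michigan Math. J.} {\bf 47} (2000), 125--132.

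\bibitem[BLR90]{BLR} Bosch, S., L\"utkebohmert, W. and Raynaud, M.: {\em N\'eron models}, Springer, 1990.

\bibitem[BG80]{BG} Buchweitz, R.-O. and Greuel, G.-M.: The Milnor number and deformations of complex curve singularities, {\em Invent. Math.} {\bf 58} (1980), 241--281.

\bibitem[CF96]{CF} Catanese, F. and Franciosi, M.: Divisors of small genus on algebraic surfaces and projective embeddings, {\em Israel Math. Conf. Proc.} {\bf 9} (1996), 109--140.

\bibitem[CFHR99]{CFHR} Catanese, F., Franciosi, M., Hulek, K. and Reid, M.: Embeddings of curves and surfaces, {\em Nagoya Math. J.} {\bf 154} (1999), 185--220.

\bibitem[FP22]{FP} Fantini, L. and Pichon, A.: On Lipschitz normally embedded singularities, arXiv:2202.13725.

\bibitem[FS19]{FS} Fernandes, A. and Sampaio, J.E.: Tangent cones of Lipschitz normally embedded sets are Lipschitz normally embedded (with an appendix by A. Pichon and W.D. Neumann), {\em Int. Math. Res. Not.} (2019), 4880--4897.

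\bibitem[Fu98]{Fu} Fulton, W.: {\em Intersection theory}, 2nd edition, Springer, 1998.

\bibitem[Ka80]{Ka} Karras, U.: On pencils of curves and deformations of minimally elliptic singularities, {\em Math. Ann.} {\bf 247} (1980), 43--65.

\bibitem[KO97]{KO} Kurdyka, K. and Orro, P.: Distance g\'eod\'esique sur un sous-analytique, {\em Rev. Mat. Univ. Complut. Madrid} {\bf 10} (1997), 173--182.

\bibitem[La77a]{La} Laufer, H.B.: On minimally elliptic singularities, {\em Amer. J. Math.} {\bf 99} (1977), 1257--1295.

\bibitem[La77b]{Lamu} Laufer, H.B.: On $\mu$ for surface singularities, {\em Proc. Sympos. Pure Math.} {\bf 30} (1977), Part 1, 45--49.

\bibitem[MS21]{MS} Mendes, R. and Sampaio, J.E.: On the link of Lipschitz normally embedded sets, arXiv:2101.05572.

\bibitem[MP18]{MP} Misev, F. and Pichon, A.: Lipschitz normal embedding among superisolated singularities, arXiv:1810.10179.

\bibitem[NN19]{NN19} Nagy, J. and N\'emethi, A.: On the topology of elliptic singularities, arXiv preprint, 2019.

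\bibitem[NN26]{NN26} Nagy, J. and N\'emethi, A.: Lipschitz inner rates of normal surface singularities, arXiv:2611.12380.

\bibitem[N99]{N99} N\'emethi, A.: ``Weakly'' elliptic Gorenstein singularities of surfaces, {\em Invent. Math.} {\bf 137} (1999), 145--167.

\bibitem[Ne81]{Ne} Neumann, W.D.: A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves, {\em Trans. Amer. Math. Soc.} {\bf 268} (1981), 299--344.

\bibitem[NPP20a]{NPP1} Neumann, W.D., Pedersen, H.M. and Pichon, A.: A characterization of Lipschitz normally embedded surface singularities, {\em J. London Math. Soc.} {\bf 101} (2020), 612--640.

\bibitem[NPP20b]{NPP2} Neumann, W.D., Pedersen, H.M. and Pichon, A.: Minimal surface singularities are Lipschitz normally embedded, {\em J. London Math. Soc.} {\bf 101} (2020), 641--658.

\bibitem[RSW19]{RSW} Ranganathan, D., Santos-Parker, K. and Wise, J.: Moduli of stable maps in genus one and logarithmic geometry, II, {\em Algebra Number Theory} {\bf 13} (2019), 1765--1805.

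\bibitem[Sp14]{Sp} Speyer, D.: Parameterizing tropical curves I: Curves of genus zero and one, {\em Algebra Number Theory} {\bf 8} (2014), 963--998.

\bibitem[St84]{St} Stevens, J.: Elliptic surface singularities and smoothings of curves, {\em Math. Ann.} {\bf 267} (1984), 239--249.

\bibitem[Te73]{Te} Teissier, B.: Cycles \'evanescents, sections planes et conditions de Whitney, {\em Ast\'erisque} {\bf 7--8} (1973), 285--362.

\bibitem[Wa70]{Wa} Wagreich, Ph.: Elliptic singularities of surfaces, {\em Amer. J. Math.} {\bf 92} (1970), 419--454.

\bibitem[Y80]{Yau} Yau, S. S.-T.: On maximally elliptic singularities, {\em Trans. Amer. Math. Soc.} {\bf 257} (1980), 269--329.

\end{thebibliography}
\end{document}
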